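\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\hD}{h_{\mathrm{D}}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\allowdisplaybreaks

\begin{document}
\title{A Grand Coupling of Brownian Motions with Multiplicative Gap $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Anantharam coupled the one-dimensional Brownian motions from all starting points so that every pair couples within a factor $2e^{2}$ of the optimal time. They conjectured that their dyadic coupling is pointwise optimal. In this paper, we construct a grand coupling in which the coupling time of every pair is distributed exactly as $4/3$ times the optimal one, and we deduce that the conjecture is false. We prove that $4/3$ is the smallest possible factor among couplings whose clusters are intervals and whose coupling times are stopping times. We also show that, without this restriction, some factor strictly below $4/3$ can be attained.
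\end{abstract}

\section{Introduction}

A coupling of two Markov processes is maximal if, for every $s$, it makes the probability that the paths agree from time $s$ onward as large as possible. Existence goes back to Griffeath \cite{griffeath}, Pitman \cite{pitman} and Goldstein \cite{goldstein}. For two Brownian motions the reflection coupling is maximal; see Lindvall and Rogers \cite{lindvall} and Hsu and Sturm \cite{hsu}. When three or more distributions are coupled, the pairs usually cannot all be coupled maximally, and one asks how small the loss can be made. Angel and Spinka \cite{angel} studied this question for random variables.

Write $\BM(\alpha)$ for the law of standard one-dimensional Brownian motion started at $\alpha$. A \emph{grand coupling} is a family $\{\{X_{\alpha,t}\}_{t\ge0}\}_{\alpha\in\R}$ on one probability space with $\{X_{\alpha,t}\}_{t}\sim\BM(\alpha)$ for each $\alpha$. Let
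\[
\Upsilon_{\alpha,\beta}:=\inf\{s\ge0:\,X_{\alpha,t}=X_{\beta,t}\text{ for all }t\ge s\},
\]
and let $\hat\Upsilon_{\alpha,\beta}$ be the same quantity for the reflection coupling. With $\preceq$ denoting stochastic order, we always have $\hat\Upsilon_{\alpha,\beta}\preceq\Upsilon_{\alpha,\beta}$. The grand coupling \emph{attains the multiplicative gap} $\kappa$ if $\Upsilon_{\alpha,\beta}\preceq\kappa\hat\Upsilon_{\alpha,\beta}$ for all $\alpha<\beta$.

The coalescing Brownian motions of Arratia \cite{arratia} and T\'oth and Werner \cite{toth}, known as the Brownian web, attain the gap $2$. Li and Anantharam \cite{LA} introduced the dyadic grand coupling and proved that it satisfies
\begin{equation}
\Upsilon_{\alpha,\beta}\preceq r\bigg(\frac{\hat\Upsilon_{\alpha,\beta}}{|\alpha-\beta|^{2}}\bigg)\hat\Upsilon_{\alpha,\beta}\label{eq:LA}
\end{equation}
for a function $r$ with values in $[1,2e^{2}]$ that tends to $1$ at $0$ and at $\infty$. Their numerical plots indicate that $r\le1.5$. They also proved that the gap $1.0025$ is unattainable, asked for the smallest attainable gap, and conjectured that the failure probability of the dyadic coupling is pointwise optimal \cite[Conjecture 6]{LA}. We know of no later improvement of these bounds.

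In this paper, we construct the \emph{centroid grand coupling}, for which
\begin{equation}
\Upsilon_{\alpha,\beta}\stackrel{d}{=}\tfrac43\,\hat\Upsilon_{\alpha,\beta}\qquad\text{for all }\alpha<\beta.\label{eq:main}
\end{equation}
The starting points whose paths have merged form intervals. Two adjacent intervals $[a,c)$ and $[c,b)$ merge only at the position $(a+b+c)/3$, which gives the coupling its name. We show that the best gap of the dyadic coupling lies in $(4/3,3/2]$. The lower bound, together with \eqref{eq:main}, disproves the conjecture. The upper bound shows that \eqref{eq:LA} holds with $3/2$ in place of $2e^{2}$. These results are in Section \ref{sec:centroid}.

It is then natural to ask whether $4/3$ can be lowered. In Section \ref{sec:lower}, we prove that it cannot for \emph{regular} couplings. This class contains the centroid coupling and every co-adapted coupling in which paths stay together once they meet. The ratio in \eqref{eq:main} does not tend to $1$ for small or large times, and we show that this is forced for a regular coupling with gap $4/3$. In Section \ref{sec:below}, we build a coupling that is not regular and has gap strictly below $4/3$. We do not determine the infimum of the gap over all couplings.

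\section{Centroid Grand Coupling of Brownian Motion\label{sec:centroid}}

For $\alpha\ne\beta$ and $s>0$, write $\psi:=|\alpha-\beta|/\sqrt s$. Let $\erf(x):=\frac{2}{\sqrt\pi}\int_0^xe^{-y^2}\dd y$ and $\erfc:=1-\erf$. Since $\hat\Upsilon_{\alpha,\beta}$ is the time that Brownian motion takes to hit the level $|\alpha-\beta|/2$,
\[
\PP(\kappa\hat\Upsilon_{\alpha,\beta}>s)=g_{\kappa}(\psi),\qquad\text{where }g_{\kappa}(\psi):=\erf\big(\psi\sqrt{\kappa/8}\big).
\]
Following \cite{LA}, a grand coupling \emph{attains the failure probability bound} $h:[0,\infty)\to[0,1]$ if $\PP(\Upsilon_{\alpha,\beta}>s)\le h(\psi)$ for all $\alpha,\beta,s$. Attaining the gap $\kappa$ means attaining $g_\kappa$.

We use two facts about the dyadic coupling. First, by \cite[Theorem 2 and its proof]{LA}, its failure probability $\PP(\Upsilon_{\alpha,\beta}>s)$ equals
\begin{equation}
\hD(\psi)=\EE\big[\min\{1,\psi/L\}\big],\qquad L:=2^{\Theta}M.\label{eq:hD}
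\end{equation}
Here $M$ is the maximum over $[0,1]$ of a three-dimensional Bessel process started at $0$, and $\Theta\sim\mathrm{Unif}[0,1]$ is independent of $M$. Second, by \cite[Corollary 3]{LA},
\begin{equation}
\hD(\psi)\le\psi/\sqrt{2\pi},\quad\text{and for each }\kappa>1,\ \hD\le g_{\kappa}\text{ outside a compact subset of }(0,\infty).\label{eq:hDends}
\end{equation}
The conjecture in \cite{LA} states that every attainable bound $h$ satisfies $h\ge\hD$ on $(0,\infty)$.

Our coupling is built backward in time by splitting intervals. A \emph{state} is a triple $z=(a,b,x)$ with $a<b$. It consists of a \emph{cluster} $I=[a,b)$ of starting points and their common \emph{position} $x$, and we also write $z=(I,x)$. Its length, midpoint and \emph{cut point} are
\[
\ell:=b-a,\qquad m:=(a+b)/2,\qquad c:=3x-a-b.
\]
Thus $x$ is the centroid of $a,b,c$. For $t>0$, define
\begin{align}
f_{t}(z)&:=\frac{2(b-a)}{3\sqrt3\,\pi t^{2}}\exp\bigg(-\frac{(a-x)^{2}+(b-x)^{2}+(c-x)^{2}}{3t}\bigg)\label{eq:fsym}\\
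&\phantom{:}=\frac{2\ell}{3\sqrt3\,\pi t^{2}}\exp\bigg(-\frac{\ell^{2}}{6t}-\frac{2(x-m)^{2}}{t}\bigg),\label{eq:f}\\
q_{t}(z)&:=\frac{2(c-a)(b-c)}{3t^{2}}=\frac{\ell^{2}/6-6(x-m)^{2}}{t^{2}},\label{eq:q}
\end{align}
and let $q_t^{\pm}:=\max\{\pm q_t,0\}$. Note that $q_t>0$ exactly when $a<c<b$.

Let $\mu_{\alpha,t}$ be the measure with density $f_{t}(z)\mathbf 1\{\alpha\in I\}$. By \eqref{eq:f}, it is a probability measure under which
\begin{equation}
\ell\sim\sqrt{3t}\,\chi_{3},\qquad(\alpha-a)/\ell\sim\mathrm{Unif}[0,1],\qquad x-m\sim\mathrm N(0,t/4)\label{eq:mu}
\end{equation}
are independent. Here $\chi_3$ has density $\sqrt{2/\pi}\,y^2e^{-y^2/2}$ on $y>0$. With $y_0:=|\alpha-\beta|/\sqrt{3t}$, integration by parts gives
\begin{equation}
\mu_{\alpha,t}(\beta\in I)=\sqrt{\frac2\pi}\int_{y_0}^{\infty}(y-y_0)\,ye^{-y^{2}/2}\,\dd y=\erfc\bigg(\frac{|\alpha-\beta|}{\sqrt{6t}}\bigg).\label{eq:cover}
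\end{equation}

Representing a Gaussian as a mixture of uniform laws on intervals, as in \eqref{eq:mu}, is the idea behind Wilson's layered multishift coupler \cite{wilson}. The form of $f_t$ is suggested by the Brownian web, where the endpoints of a cluster are traced by two non-colliding dual Brownian motions \cite{toth}. The function $f_t$ is the analogous expression for two motions with correlation $-1/2$.

\begin{defn}[Centroid grand coupling]\label{def:centroid}
The \emph{splitting tree} started at time $T$ from the state $(a,b,x)$ is defined as follows. Let $W$ be a standard Brownian motion, and let $Y_t$, $0<t\le T$, solve
\begin{equation}
\dd Y_{T-v}=-\frac{4(Y_{T-v}-m)}{T-v}\,\dd v+\dd W_{v},\qquad Y_{T}=x.\label{eq:sde}
\end{equation}
As $t$ decreases from $T$, the cluster $[a,b)$ has position $Y_t$ and splits at rate $q_{t}^{+}(a,b,Y_{t})$. That is, it splits when the integrated rate exceeds an independent $\mathrm{Exp}(1)$ variable. If it splits at time $\sigma$, with cut point $c=3Y_\sigma-a-b$, then it is replaced at times $t<\sigma$ by two children. These are the roots of conditionally independent splitting trees started at time $\sigma$ from $(a,c,Y_{\sigma})$ and $(c,b,Y_{\sigma})$.

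We have $q_t^{+}\le\ell^{2}/(6t^{2})$, and splitting decreases the sum of the squared lengths. Hence the number of splits in $[s,T]$ is dominated by a Poisson variable with mean $(b-a)^2/(6s)$. For $\alpha\in[a,b)$ and $0<t\le T$, let $Z_{\alpha,t}=(I_{\alpha,t},X_{\alpha,t})$ be the state of the cluster that contains $\alpha$ at time $t$. The position $X_{\alpha,t}$ is continuous in $t$, and the cluster $I_{\alpha,t}$ is increasing and right-continuous.

For $n=1,2,\ldots$, let $\mathcal T_{n}$ be a splitting tree started at time $n$ from a state with law $\mu_{0,n}$. By Lemma \ref{lem:reverse} below and the Markov property, the subtree of $\mathcal T_{n+1}$ rooted at $Z_{0,n}$ has the law of $\mathcal T_{n}$. By Kolmogorov's extension theorem, we may take each $\mathcal T_{n}$ to be this subtree of $\mathcal T_{n+1}$. By \eqref{eq:cover}, the clusters $I_{0,n}$ increase to $\R$ almost surely. Thus $Z_{\alpha,t}=(I_{\alpha,t},X_{\alpha,t})$ is defined for all $\alpha\in\R$ and $t>0$. Finally, set $X_{\alpha,0}:=\alpha$.
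\end{defn}

The following lemma is proved in Appendix \ref{app:reverse}.

\begin{lem}\label{lem:reverse}
Let $\alpha\in\R$ and $0<s<T$. In a splitting tree started at time $T$ from a state with law $\mu_{\alpha,T}$, the process $\{Z_{\alpha,t}\}_{s\le t\le T}$ has the law of the following \emph{forward process}. The state at time $s$ has law $\mu_{\alpha,s}$. The position then moves as a standard Brownian motion, independent of that state, while the cluster $[a,b)$ jumps to $[\min\{a,c\},\max\{b,c\})$ at rate $q_{t}^{-}$.
\end{lem}

We now verify the marginals. Fix $\alpha$, $0<s<T$ and an integer $n\ge T$. On the event $\{\alpha\in I_{0,n}\}$ we have $Z_{\alpha,n}=Z_{0,n}$. The law of this state restricted to the event has density $f_{n}(z)\mathbf 1\{0,\alpha\in I\}$, so it is dominated by $\mu_{\alpha,n}$. By Lemma \ref{lem:reverse}, the law of $\{Z_{\alpha,t}\}_{s\le t\le T}$ restricted to the event is dominated by the law of the forward process. The probability of the event tends to $1$ as $n\to\infty$. Hence $\{Z_{\alpha,t}\}_{s\le t\le T}$ has exactly the law of the forward process, and in particular $Z_{\alpha,s}\sim\mu_{\alpha,s}$.

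Letting $s\downarrow0$ and $T\to\infty$, we see that for each $t>0$ the increments of $X_{\alpha,\cdot}$ after time $t$ are Brownian and independent of
\[
\mathcal F_{t}^{\alpha}:=\sigma(Z_{\alpha,u}:\,0<u\le t).
\]
By \eqref{eq:mu}, $X_{\alpha,s}\to\alpha$ in probability as $s\downarrow0$. So $X_{\alpha,\cdot}$ is a continuous process on $(0,\infty)$ with the finite-dimensional distributions of $\BM(\alpha)$, and it therefore tends to $\alpha$ at $0$ almost surely. Thus $\{X_{\alpha,t}\}_{t\ge0}\sim\BM(\alpha)$, and it is a Brownian motion with respect to $\{\mathcal F_t^\alpha\}_t$.

The failure probability has a closed form.

\begin{thm}\label{thm:main}
In the centroid grand coupling, for all $\alpha<\beta$ and $s>0$,
\[
\PP(\Upsilon_{\alpha,\beta}>s)=\PP\big(X_{\gamma,t}\ne X_{\alpha,t}\text{ for some }\gamma\in[\alpha,\beta],\ t\ge s\big)=\erf\bigg(\frac{|\alpha-\beta|}{\sqrt{6s}}\bigg)=g_{4/3}(\psi).
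\]
Hence \eqref{eq:main} holds, and the multiplicative gap $4/3$ is attainable.
\end{thm}

To compare failure probability bounds, for non-decreasing $h$ we define
\[
\Lambda_{h}(\delta):=\int_{0}^{\infty}\frac92e^{-9t/2}\big(1-h(\delta/\sqrt t)\big)\,\dd t,\qquad J(h):=\int_{0}^{\infty}\Lambda_{h}(\delta)\sinh\delta\,\dd\delta.
\]
Substituting $\delta=\psi\sqrt t$ shows that
\begin{equation}
J(h)=\int_{0}^{\infty}(1-h(\psi))\,w(\psi)\,\dd\psi,\qquad w(\psi):=\int_0^\infty\frac92e^{-9t/2}\sqrt t\,\sinh(\psi\sqrt t)\,\dd t>0.\label{eq:weight}
\end{equation}

\begin{cor}\label{cor:dyadic}
The dyadic and centroid couplings compare as follows.
\begin{enumerate}
\item $J(\hD)=J(g_{4/3})=1/2$.
\item There exists $\psi>0$ with $g_{4/3}(\psi)<\hD(\psi)$. Hence \cite[Conjecture 6]{LA} is false, and the dyadic coupling does not attain the gap $4/3$.
\item $\hD\le g_{3/2}$. Hence \eqref{eq:LA} holds with a function $r$ that takes values in $[1,3/2]$ and tends to $1$ at $0$ and $\infty$.
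\end{enumerate}
\end{cor}

We begin with the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau_{\alpha,\beta}:=\inf\{t>0:\,\beta\in I_{\alpha,t}\}$. Then $\{\tau_{\alpha,\beta}\le s\}=\{\beta\in I_{\alpha,s}\}$, and \eqref{eq:cover} gives $\PP(\tau_{\alpha,\beta}>s)=g_{4/3}(\psi)$. In particular, $0<\tau_{\alpha,\beta}<\infty$ almost surely.

For $t\ge\tau_{\alpha,\beta}$, the whole interval $[\alpha,\beta]$ lies in one cluster, so all its paths agree. At time $\tau_{\alpha,\beta}$ this cluster splits into a child containing $\alpha$ and a child containing $\beta$. Both children live for a positive time, and they are driven by independent Brownian motions in \eqref{eq:sde}. The difference of their positions has strictly increasing quadratic variation, so it does not vanish identically on any interval $(\tau_{\alpha,\beta}-\epsilon,\tau_{\alpha,\beta})$. Therefore $\Upsilon_{\alpha,\beta}=\tau_{\alpha,\beta}$ almost surely, and both events in the statement coincide almost surely with $\{\tau_{\alpha,\beta}>s\}$.
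\end{proof}

We turn to the corollary.

\begin{proof}[Proof of Corollary \ref{cor:dyadic}]
For part 1, the Laplace transform of a Brownian hitting time gives
\[
\Lambda_{g_{\kappa}}(\delta)=\EE\big[e^{-9\kappa\hat\Upsilon_{0,\delta}/2}\big]=e^{-3\sqrt\kappa\,\delta/2}.
\]
Hence
\begin{equation}
J(g_{\kappa})=\frac{1}{9\kappa/4-1}\qquad(\kappa\ge1),\label{eq:Jg}
\end{equation}
which equals $1/2$ at $\kappa=4/3$.

Next, let $M^{*}$ be the maximum of the Bessel process up to an independent exponential time of rate $9/2$. The Laplace transform of its hitting times \cite{borodin} gives $\PP(M^{*}>x)=3x/\sinh3x$. By \eqref{eq:hD} and Brownian scaling,
\[
\Lambda_{\hD}(\delta)=\EE\big[(1-\delta/(2^{\Theta}M^{*}))^{+}\big].
\]
Put $U(y):=\int_{0}^{y}(1-\delta/y)\sinh\delta\,\dd\delta=y^{-1}\sinh y-1$. Then
\begin{align*}
J(\hD)&=\EE\bigg[\frac{1}{\ln2}\int_{M^*}^{2M^*}\frac{U(y)}{y}\,\dd y\bigg]
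=\frac{1}{\ln2}\int_{0}^{\infty}\frac{U(2x)-U(x)}{x}\cdot\frac{3x}{\sinh3x}\,\dd x\\
&\stackrel{(a)}{=}\frac{3}{\ln2}\int_{0}^{\infty}\frac{\cosh x-1}{4\cosh^{2}x-1}\,\frac{\dd x}{x}\\
&=\frac{3}{2\ln2}\int_{0}^{\infty}\bigg(\frac{1}{2\cosh x+1}-\frac{1}{2\cosh2x+1}\bigg)\frac{\dd x}{x}
\stackrel{(b)}{=}\frac12,
\end{align*}
where (a) uses $\sinh3x=(4\cosh^{2}x-1)\sinh x$, and (b) holds because the Frullani integral equals $\frac13\ln2$.

For part 2, note that $g_{4/3}'(0)=\sqrt{4/3}/\sqrt{2\pi}$. By \eqref{eq:hDends}, $\hD(\psi)<g_{4/3}(\psi)$ for all small $\psi>0$. If $\hD\le g_{4/3}$ held everywhere, then \eqref{eq:weight} would give $J(\hD)>J(g_{4/3})$, contradicting part 1. Since $g_{4/3}$ is attainable by Theorem \ref{thm:main}, the conjecture fails.

The inequality in part 3 is proved in Appendix \ref{app:dyadic}. The function $r$ of \cite{LA} is the ratio of corresponding quantiles of $\Upsilon_{0,1}$ and $\hat\Upsilon_{0,1}$, so the inequality gives $r\le3/2$.
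\end{proof}

\section{Nonexistence of a Better Regular Coupling\label{sec:lower}}

In this section, we show that the constant $4/3$ is sharp under two structural conditions.

\begin{defn}
A grand coupling is \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] For all $\alpha<\gamma<\beta$, we have $\Upsilon_{\alpha,\beta}=\max\{\Upsilon_{\alpha,\gamma},\Upsilon_{\gamma,\beta}\}$ almost surely.
\item[(R2)] For all $\alpha\ne\beta$, there is a filtration for which $\{X_{\alpha,t}\}_t$ is a Brownian motion and $\Upsilon_{\alpha,\beta}$ is a stopping time. The filtration may depend on the ordered pair $(\alpha,\beta)$.
\end{enumerate}
\end{defn}

The centroid coupling is regular, since its clusters are intervals and $\{\tau_{\alpha,\beta}\le t\}\in\mathcal F_{t}^{\alpha}$. A grand coupling is also regular if all its paths are Brownian motions in a common filtration and any two stay together after they first meet. Indeed, $\Upsilon_{\alpha,\beta}$ is then a first meeting time, and continuity preserves the order of the paths. The Brownian web and the dyadic coupling are of this kind.

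The smallest bound attained by a given coupling is $\psi\mapsto\sup_{\alpha<\beta}\PP(\Upsilon_{\alpha,\beta}>(\beta-\alpha)^2/\psi^2)$, which is non-decreasing. So nothing is lost by considering only non-decreasing bounds.

\begin{thm}\label{thm:lower}
If a regular coupling attains a non-decreasing failure probability bound $h$, then
\[
J(h)\le\tfrac12.
\]
Consequently, the smallest multiplicative gap attained by a regular coupling is exactly $4/3$. Moreover, if $h\le g_{4/3}$, then $h=g_{4/3}$ on $(0,\infty)$, and if $h\le\hD$, then $h=\hD$ on $(0,\infty)$.
\end{thm}

\begin{proof}
For $\alpha<\beta$ and $x\in\R$, let
\[
H(\alpha,\beta,x):=2\sinh\Big(\frac{\beta-\alpha}{2}\Big)\cosh\Big(3x-\frac{3(\alpha+\beta)}{2}\Big).
\]

We first prove a deterministic inequality. Let $a<c<b$. Direct integration gives
\[
V:=\int_{a}^{c}\!\!\int_{c}^{b}\sinh(\beta-\alpha)\,\dd\beta\,\dd\alpha=4\sinh\frac{c-a}{2}\sinh\frac{b-c}{2}\sinh\frac{b-a}{2}.
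\]
Since $2\sinh(\frac{\beta-\alpha}2)e^{3(\alpha+\beta)/2}=e^{\alpha+2\beta}-e^{2\alpha+\beta}$, we also have
\[
\int_{a}^{c}\!\!\int_{c}^{b}2\sinh\Big(\frac{\beta-\alpha}2\Big)e^{3(\alpha+\beta)/2}\,\dd\beta\,\dd\alpha=\frac{(e^{c}-e^{a})(e^{b}-e^{c})(e^{b}-e^{a})}{2}=e^{a+b+c}\,V.
\]
Adding this identity to its mirror image, with weights $e^{-3x}/2$ and $e^{3x}/2$, yields
\begin{equation}
\int_{a}^{c}\!\!\int_{c}^{b}H(\alpha,\beta,x)\,\dd\beta\,\dd\alpha=\cosh(3x-a-b-c)\,V\ge V.\label{eq:key}
\end{equation}
Equality holds precisely when $x$ is the centroid of $a,b,c$.

Fix $\epsilon>0$. The integral of $H(\cdot,\cdot,x)$ over an axis-parallel square of side $\epsilon$ is $2\sinh(\epsilon/2)\sinh\epsilon$ times its value at the center. This is because $H$ is a linear combination of exponentials $e^{j\alpha+k\beta}$ with $\{|j|,|k|\}=\{1,2\}$. For $\sinh(\beta-\alpha)$, the corresponding factor is $4\sinh^{2}(\epsilon/2)$. Let $A$ and $B$ be finite blocks of consecutive points of $\epsilon\mathbb Z$ with $\min B=\max A+\epsilon$. Applying \eqref{eq:key} to the union of the squares centered at the points of $A\times B$, we get
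\begin{equation}
\sum_{(\alpha,\beta)\in A\times B}\sinh(\beta-\alpha)\le\cosh(\epsilon/2)\sum_{(\alpha,\beta)\in A\times B}H(\alpha,\beta,x)\qquad\text{for all }x\in\R.\label{eq:disc}
\end{equation}

Now consider the starting points $\epsilon,2\epsilon,\ldots,n\epsilon$. Write $S_{k}:=\Upsilon_{k\epsilon,(k+1)\epsilon}$. By (R1), almost surely $\Upsilon_{i\epsilon,j\epsilon}=\max_{i\le k<j}S_{k}$ for all $i<j$. Assign the pair $(i\epsilon,j\epsilon)$ to the smallest $k$ that attains this maximum. The pairs assigned to $k$ form a product $A_{k}\times B_{k}$ of adjacent blocks, namely
\begin{align*}
A_{k}&=\{i\epsilon:\,1\le i\le k,\ S_{l}<S_{k}\text{ for }i\le l<k\},\\
B_{k}&=\{j\epsilon:\,k<j\le n,\ S_{l}\le S_{k}\text{ for }k<l<j\}.
\end{align*}
All these pairs have coupling time $S_{k}$. If $S_k<\infty$, then all the paths started in $A_{k}\cup B_{k}$ are at the same position at time $S_k$. Apply \eqref{eq:disc} at this position, multiply by $e^{-9S_{k}/2}$, and sum over $k$. This gives
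\begin{equation}
\sum_{\alpha<\beta}e^{-9\Upsilon_{\alpha,\beta}/2}\sinh(\beta-\alpha)\le\cosh(\epsilon/2)\sum_{\alpha<\beta}e^{-9\Upsilon_{\alpha,\beta}/2}H(\alpha,\beta,\xi_{\alpha,\beta}).\label{eq:path}
\end{equation}
Here the sums run over pairs of our $n$ points, $\xi_{\alpha,\beta}$ is the common position at time $\Upsilon_{\alpha,\beta}$, and terms with $\Upsilon_{\alpha,\beta}=\infty$ are zero.

We next take expectations. Let $\delta:=\beta-\alpha$. On the left side,
\[
\EE\big[e^{-9\Upsilon_{\alpha,\beta}/2}\big]=\int_0^\infty\frac92e^{-9t/2}\,\PP(\Upsilon_{\alpha,\beta}\le t)\,\dd t\ge\Lambda_{h}(\delta).
\]
On the right side, (R2) lets us apply optional stopping to the nonnegative martingales $e^{3(X_{\alpha,t}-\alpha)-9t/2}$ and $e^{-3(X_{\beta,t}-\beta)-9t/2}$. For both choices of sign, we obtain
\[
\EE\Big[e^{-9\Upsilon_{\alpha,\beta}/2}\,e^{\pm3(\xi_{\alpha,\beta}-(\alpha+\beta)/2)}\Big]\le e^{-3\delta/2}.
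\]
Hence
\[
\EE\big[e^{-9\Upsilon_{\alpha,\beta}/2}H(\alpha,\beta,\xi_{\alpha,\beta})\big]\le2\sinh(\delta/2)\,e^{-3\delta/2}=e^{-\delta}-e^{-2\delta}.
\]
There are $n-l$ pairs at distance $l\epsilon$. Multiplying \eqref{eq:path} by $\epsilon/n$ and letting $n\to\infty$, we find
\[
\epsilon\sum_{l=1}^{\infty}\Lambda_{h}(l\epsilon)\sinh(l\epsilon)\le\epsilon\cosh(\epsilon/2)\sum_{l=1}^{\infty}\big(e^{-l\epsilon}-e^{-2l\epsilon}\big).
\]
The right side tends to $1/2$ as $\epsilon\to0$. The function $\Lambda_{h}$ is monotone, hence continuous almost everywhere, so Fatou's lemma gives $J(h)\le1/2$.

By \eqref{eq:Jg}, $J(g_{\kappa})\le1/2$ forces $\kappa\ge4/3$, and the centroid coupling attains $4/3$. Finally, if $h\le g_{4/3}$ or $h\le\hD$, then \eqref{eq:weight} and Corollary \ref{cor:dyadic}.1 force equality almost everywhere. Equality then holds on all of $(0,\infty)$, because $h$ is monotone and both $g_{4/3}$ and $\hD$ are continuous.
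\end{proof}

In particular, no regular coupling satisfies \eqref{eq:LA} with $r\le4/3$ and with $r\to1$ at either end.

\section{A Gap Below $4/3$ Without Regularity\label{sec:below}}

In this section, we show that Theorem \ref{thm:lower} does not extend to all couplings. The idea is to keep two children together for a while after they split. We use the maximal germ coupling of Brownian motions with drift. It is due to Ernst, Kendall, Roberts and Rosenthal \cite{mexit} (see also V\"ollering \cite{vollering}), and Hummel and Jaffe \cite{hummel} gave an explicit construction. The statement we need is that, for each $\theta>0$, there are standard Brownian motions $N^{1},N^{2}$ and a random time $\Delta$ such that
\begin{equation}
N_{u}^{1}=N_{u}^{2}+\theta u\ \text{ for }u\le\Delta,\qquad\PP(\Delta\ge u)=\erfc\big(\theta\sqrt{u/8}\big).\label{eq:germ}
\end{equation}

\begin{thm}\label{thm:below}
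There is a grand coupling that attains a multiplicative gap strictly smaller than $4/3$. It can be chosen so that the gap also vanishes for small times: for every $\kappa>1$, we have $\PP(\Upsilon_{\alpha,\beta}>s)\le g_{\kappa}(\psi)$ whenever $\psi$ is large enough.
\end{thm}

\begin{proof}
We first modify Definition \ref{def:centroid}. Suppose that a cluster of length $\ell$ splits at time $\sigma$. Let $m_1<m_2$ be the midpoints of its children, so that $m_{2}-m_{1}=\ell/2$. In the clock $u=1/t-1/\sigma$, equation \eqref{eq:sde} for child $i$ reads
\[
\dd Y^{i}=-4t(Y^{i}-m_{i})\,\dd u+t\,\dd N_{u}^{i},
\]
with $N^{i}$ a standard Brownian motion. This linear equation can be solved path by path. At every split, instead of taking $N^1,N^2$ independent, we draw a fresh pair as in \eqref{eq:germ} with $\theta=2\ell$. The exponential variables that govern the later splits remain independent.

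For $u\le\Delta$ we have $\dd(Y^{1}-Y^{2})=-4t(Y^{1}-Y^{2})\,\dd u$, and hence $Y^{1}=Y^{2}$. Also, the integrated splitting rates of the two children up to clock time $u$ are bounded by constants whose sum is at most $\ell^{2}u/6$. Therefore, given the split,
\begin{equation}
\PP\big(\text{up to clock time }u,\text{ neither child splits and }Y^1=Y^2\big)\ge e^{-\ell^{2}u/6}\erfc\big(\ell\sqrt{u/2}\big).\label{eq:stick}
\end{equation}

The modification does not change the law of any single line of descent. The expected number of splits in $[s,T]$ is a sum of probabilities that each involve one line, so it is still finite. Given the line of $0$ down to time $n$, the subtree rooted at $Z_{0,n}$ is again a modified splitting tree. Thus the rest of Definition \ref{def:centroid} and the verification of the marginals apply unchanged. We obtain a grand coupling in which $\Upsilon_{\alpha,\beta}\le\tau_{\alpha,\beta}$ and $\PP(\tau_{\alpha,\beta}>s)=g_{4/3}(\psi)$.

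By \eqref{eq:hDends}, there are $0<\psi_{0}<\psi_{1}$ such that $\hD\le g_{6/5}$ outside $[\psi_{0},\psi_{1}]$. Let
\[
\eta_{0}:=\frac12\min_{\psi_{0}\le\psi\le\psi_{1}}\Big(\erf\big(\psi/\sqrt6\big)-\erf\big(\psi/\sqrt{12}\big)\Big)>0,
\]
and choose $K$ with $\PP(\sqrt6\,\chi_{3}>K)\le\eta_{0}$. Suppose that $\psi\in[\psi_{0},\psi_{1}]$. Then $\PP(s<\tau_{\alpha,\beta}\le2s)\ge2\eta_0$, and the length of $I_{\alpha,2s}$ is distributed as $\sqrt{6s}\,\chi_3$. So with probability at least $\eta_{0}$, the split that separates $\alpha$ from $\beta$ occurs at a time $\sigma\in(s,2s]$ in a cluster of length $\ell\le K\sqrt s$.

On this event, $u:=1/s-1/\sigma$ satisfies $\ell^{2}u\le K^{2}/2$, and the event in \eqref{eq:stick} implies $\Upsilon_{\alpha,\beta}\le s$. We apply \eqref{eq:stick} in $\mathcal T_n$, on the event $\{\alpha,\beta\in I_{0,n}\}$, and let $n\to\infty$. This gives
\[
\PP(\Upsilon_{\alpha,\beta}>s)\le g_{4/3}(\psi)-\eta\quad\text{for }\psi\in[\psi_{0},\psi_{1}],\qquad\text{where }\eta:=\eta_{0}\,e^{-K^{2}/12}\erfc(K/2)>0.
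\]

Finally, use the dyadic coupling with probability $p:=\eta/2$, and the modified centroid coupling otherwise. For $\psi\in[\psi_{0},\psi_{1}]$, the failure probability is at most $g_{4/3}(\psi)-\eta/2$. This is below $g_{\kappa}(\psi)$ on the whole interval once $\kappa<4/3$ is close enough to $4/3$. For other $\psi$, concavity of $\erf$ on $[0,\infty)$ bounds the failure probability by
\[
p\,g_{6/5}(\psi)+(1-p)\,g_{4/3}(\psi)\le g_{\kappa'}(\psi),\qquad\sqrt{\kappa'}:=p\sqrt{6/5}+(1-p)\sqrt{4/3}.
\]
Since $\kappa'<4/3$, the first claim follows.

For the second claim, let $1<\kappa''<\kappa$. By \eqref{eq:hDends}, for large $\psi$ we have $\PP(\Upsilon_{\alpha,\beta}\le s)\ge p(1-g_{\kappa''}(\psi))$. This exceeds $1-g_{\kappa}(\psi)$ for large $\psi$, because $(1-g_{\kappa''})/(1-g_{\kappa})\to\infty$.
\end{proof}

\section{Conclusions and Discussion}

The centroid grand coupling slows every pair by exactly the factor $4/3$, and no regular coupling does uniformly better. The dyadic coupling is not pointwise optimal, although no regular coupling attains a bound that improves on $\hD$. Inequality \eqref{eq:key} explains why the two couplings have the same value of $J$. The dyadic coupling joins two clusters of equal length at their common endpoint, and this point is also the centroid of the three endpoints.

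Over all grand couplings, the infimum of the attainable gaps lies in $[1.0025,4/3)$, by \cite[Theorem 5]{LA} and Theorem \ref{thm:below}. Its value remains open. We also do not know whether $4/3$ can be attained with all paths being Brownian motions in one common filtration. The centroid coupling provides only a separate filtration for each starting point.

\appendix

\section{Proof of Lemma \ref{lem:reverse}\label{app:reverse}}

We compare densities on path space, as is standard for time reversal of Markov processes \cite{nagasawa}. Two identities are needed. The first follows by differentiating \eqref{eq:f} and using \eqref{eq:q}:
\begin{equation}
\partial_{t}f_{t}-\tfrac12\partial_{x}^{2}f_{t}=q_{t}f_{t},\qquad\partial_{x}\ln f_{t}=-\frac{4(x-m)}{t}.\label{eq:pde}
\end{equation}
For the second, let $a<c<b$ and $x=(a+b+c)/3$. The states $(a,b,x)$, $(a,c,x)$ and $(c,b,x)$ have cut points $c$, $b$ and $a$ respectively, so the exponential in \eqref{eq:fsym} is the same for all three. Hence
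\begin{equation}
(f_{t}q_{t}^{+})(a,b,x)=(f_{t}q_{t}^{-})(a,c,x)=(f_{t}q_{t}^{-})(c,b,x),\label{eq:balance}
\end{equation}
since each term is the same multiple of $(b-a)(c-a)(b-c)$.

Let $\mathbb W$ be the $\sigma$-finite law of Brownian motion on $[s,T]$ started from Lebesgue measure. By symmetry of the heat kernel, it is also the law of Brownian motion run backward from Lebesgue measure at time $T$. For a path $\omega$, we abbreviate $f_{t}(I,\omega_{t})$ to $f_{t}(I)$, and likewise for $q_t$.

Fix a cluster $I$ and times $t'<t''$. The drift in \eqref{eq:sde} is $\partial_x\ln f_t$. It is affine in $x$, with bounded coefficients on $[t',t'']$, so Girsanov's theorem applies \cite[Corollary 3.5.16]{karatzas}. By It\^o's formula and \eqref{eq:pde}, the law of \eqref{eq:sde} run from $t''$ down to $t'$ has density
\[
\frac{f_{t'}(I)}{f_{t''}(I)}\exp\bigg(\int_{t'}^{t''}q_{t}(I)\,\dd t\bigg)
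\]
with respect to backward Brownian motion from the same point. Given the path, the probability of no split is $\exp(-\int q_{t}^{+}(I)\,\dd t)$. Including this factor replaces $q_t$ by $-q_t^-$ in the exponent.

A trajectory of $Z_{\alpha,\cdot}$ with $n$ jumps consists of a path $\omega$, times $s=t_{0}<t_{1}<\cdots<t_{n}<t_{n+1}=T$, and clusters $I_{0}\subset\cdots\subset I_{n}$ containing $\alpha$. The cluster on $[t_{j},t_{j+1})$ is $I_{j}$. Given $\omega$ and the times, $I_{j-1}$ is obtained by cutting $I_{j}$ at its cut point and keeping the part that contains $\alpha$.

For a fixed position $x$, this cutting map sends $(a,b)$ to $(a,3x-a-b)$ or to $(3x-a-b,b)$, so it preserves Lebesgue measure $\dd I=\dd a\,\dd b$. Up to null sets, it is a bijection from the clusters containing $\alpha$ with $q>0$ onto those containing $\alpha$ with $q<0$. Its inverse is the jump of the forward process. Hence $\dd I_{n}=\dd I_{0}$ on the set of such trajectories.

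On this set, the law of the backward process has the following density with respect to $\mathbb W(\dd\omega)\,\dd t_{1}\cdots\dd t_{n}\,\dd I_{n}$:
\begin{align*}
&f_{T}(I_{n})\prod_{j=0}^{n}\bigg(\frac{f_{t_{j}}(I_{j})}{f_{t_{j+1}}(I_{j})}\,e^{-\int_{t_{j}}^{t_{j+1}}q_{t}^{-}(I_{j})\,\dd t}\bigg)\prod_{j=1}^{n}q_{t_{j}}^{+}(I_{j})\\
&\qquad=f_{s}(I_{0})\prod_{j=0}^{n}e^{-\int_{t_{j}}^{t_{j+1}}q_{t}^{-}(I_{j})\,\dd t}\prod_{j=1}^{n}\frac{f_{t_{j}}(I_{j})\,q_{t_{j}}^{+}(I_{j})}{f_{t_{j}}(I_{j-1})}\\
&\qquad=f_{s}(I_{0})\prod_{j=0}^{n}e^{-\int_{t_{j}}^{t_{j+1}}q_{t}^{-}(I_{j})\,\dd t}\prod_{j=1}^{n}q_{t_{j}}^{-}(I_{j-1}),
\end{align*}
where the last step is \eqref{eq:balance}. The final expression is the density of the forward process with respect to $\mathbb W(\dd\omega)\,\dd t_{1}\cdots\dd t_{n}\,\dd I_{0}$.

Thus the two laws agree on trajectories with $n$ jumps, for every $n\ge0$. The backward process has finitely many jumps almost surely, so these sets carry total mass $1$. It follows that the forward process does not explode on $[s,T]$ and that the two laws are equal. \qed

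\section{Proof that the Dyadic Coupling Attains the Gap $3/2$\label{app:dyadic}}

Let $\phi$ be the standard normal density and put $\nu:=\sqrt{3/8}$, so that $g_{3/2}'(\psi)=2\nu\phi(\nu\psi)$.

Suppose first that $\psi^{2}\le3.5$. At $\psi^2=3.5$, we have $\psi/\sqrt{2\pi}<0.747<g_{3/2}(\psi)$. By concavity of $g_{3/2}$ and \eqref{eq:hDends}, it follows that $\hD(\psi)\le\psi/\sqrt{2\pi}\le g_{3/2}(\psi)$ on this whole range.

On the range $\psi^{2}\ge3.5$, it suffices to show that $g_{3/2}-\hD$ is convex, because it tends to $0$ at infinity. The law of $M$ is given by \cite{borodin}
\[
\PP(M>x)=\sum_{k\in\mathbb Z}(-1)^{k}e^{-k^{2}\pi^{2}/(2x^{2})}=4x\sum_{k\ge0}\phi((2k+1)x),
\]
where the second form is Jacobi's transformation of the first. Hence $L$ has density
\begin{align*}
p_{L}(\psi)&=\frac{\PP(M>\psi/2)-\PP(M>\psi)}{\psi\ln2}\\
&=\frac{2}{\ln2}\sum_{j\ge0}\Big(\phi\big((2j+\tfrac12)\psi\big)-2\phi\big((2j+1)\psi\big)+\phi\big((2j+\tfrac32)\psi\big)\Big)\\
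&\ge\frac{2}{\ln2}\big(\phi(\psi/2)-2\phi(\psi)\big).
\end{align*}
The inequality holds because the terms with $j\ge1$ are nonnegative, by convexity of $\phi$ on $[1,\infty)$.

By \eqref{eq:hD}, $\hD''(\psi)=-p_{L}(\psi)/\psi$, while $g_{3/2}''(\psi)=-2\nu^{3}\psi\phi(\nu\psi)$. Put $y:=\psi^{2}$. Since $1/(\nu^{3}\ln2)>6.28$, convexity of $g_{3/2}-\hD$ follows from
\begin{equation}
e^{y/16}-2e^{-5y/16}-\frac{y}{6.28}\ge0\qquad(y\ge3.5).\label{eq:num}
\end{equation}

For $3.5\le y\le10$, the tangent line at $y=4$ gives $e^{y/16}\ge0.96+0.08y$. After this substitution, the left side of \eqref{eq:num} is concave. It exceeds $0.01$ at $y=3.5$ and $0.07$ at $y=10$, so it is positive between them.

For $y\ge10$, we use $e^{y/16}\ge ey/16$. Then $(e/16-1/6.28)\,y>0.1>2e^{-25/8}\ge2e^{-5y/16}$. This proves \eqref{eq:num}, and hence $\hD\le g_{3/2}$. \qed

\begin{thebibliography}{99}
\bibitem{angel} O. Angel and Y. Spinka, ``Pairwise optimal coupling of multiple random variables,'' arXiv:1903.00632, 2019.
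\bibitem{arratia} R. Arratia, \emph{Coalescing Brownian Motions on the Line}, Ph.D. thesis, University of Wisconsin, Madison, 1979.
\bibitem{borodin} A. N. Borodin and P. Salminen, \emph{Handbook of Brownian Motion: Facts and Formulae}, 2nd ed., Birkh\"auser, 2002.
\bibitem{mexit} P. A. Ernst, W. S. Kendall, G. O. Roberts and J. S. Rosenthal, ``MEXIT: Maximal un-coupling times for stochastic processes,'' \emph{Stochastic Process. Appl.}, vol. 129, 2019.
\bibitem{goldstein} S. Goldstein, ``Maximal coupling,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol. 46, 1979.
\bibitem{griffeath} D. Griffeath, ``A maximal coupling for Markov chains,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol. 31, 1975.
\bibitem{hsu} E. P. Hsu and K.-T. Sturm, ``Maximal coupling of Euclidean Brownian motions,'' \emph{Commun. Math. Stat.}, vol. 1, 2013.
\bibitem{hummel} S. Hummel and A. Q. Jaffe, ``Constructing maximal germ couplings of Brownian motions with drift,'' arXiv:2309.16922, 2023.
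\bibitem{karatzas} I. Karatzas and S. E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.
\bibitem{LA} C. T. Li and V. Anantharam, ``Pairwise near-maximal grand coupling of Brownian motions,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol. 58, no. 3, pp. 1621--1639, 2022. Statement numbers refer to arXiv:1912.06956.
\bibitem{lindvall} T. Lindvall and L. C. G. Rogers, ``Coupling of multidimensional diffusions by reflection,'' \emph{Ann. Probab.}, vol. 14, 1986.
\bibitem{nagasawa} M. Nagasawa, ``Time reversions of Markov processes,'' \emph{Nagoya Math. J.}, vol. 24, 1964.
\bibitem{pitman} J. W. Pitman, ``On coupling of Markov chains,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol. 35, 1976.
\bibitem{toth} B. T\'oth and W. Werner, ``The true self-repelling motion,'' \emph{Probab. Theory Related Fields}, vol. 111, 1998.
\bibitem{vollering} F. V\"ollering, ``On maximal agreement couplings,'' arXiv:1608.01511, 2016.
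\bibitem{wilson} D. B. Wilson, ``Layered multishift coupling for use in perfect sampling algorithms (with a primer on CFTP),'' in \emph{Monte Carlo Methods}, Fields Inst. Commun., vol. 26, 2000.
\end{thebibliography}

\end{document}
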